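\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

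\title{Operators determined by the norms of their polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two operators $S$ and $T$ are polynomially isometric if $\|p(S)\|=\|p(T)\|$ for every scalar polynomial $p$. Arveson asked in 1969 whether an irreducible compact operator that is polynomially isometric to the Volterra operator must be unitarily equivalent to it. We prove that it must, and that equality of the resolvent norms already suffices.

We also show that density of hereditary polynomials forces the same rigidity, up to transposition. Let $T$ be a compact operator whose hereditary polynomials are ultraweakly dense, and suppose that $T$ and $T^*$ have complete systems of root vectors. Then every irreducible compact operator that is polynomially isometric to $T$ and has geometrically simple nonzero eigenvalues is unitarily equivalent to $T$ or to its transpose.

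As applications, polynomial norms determine a generic $n\times n$ matrix, every unicellular matrix, and every irreducible matrix with distinct eigenvalues, up to unitary equivalence and transposition. They also determine the tuple of coordinate Volterra operators. An example of size nine shows that irreducibility alone is not enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main theorems}

A basic problem of operator theory is to find numerical invariants that determine an operator up to unitary equivalence. For an irreducible compact operator $T$, Arveson \cite{A69,A72} found a complete invariant: the norms $\|P(T)\|$, where $P$ runs over the polynomials with matrix coefficients of all sizes. The norms of scalar polynomials appear to carry much less information, since they describe only the Banach algebra generated by $T$. They are, however, the quantities that control the powers, exponentials and resolvents of $T$. This paper studies how much they determine. We use the following framework.

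\begin{setup}\label{setup}
Hilbert spaces are complex and separable. Operators $S\in\clb(\clk)$ and $T\in\clb(\clh)$ are \emph{polynomially isometric} if
\[
\|p(S)\|=\|p(T)\|\qquad(p\in\C[z]).
\]
The \emph{transpose} of $T$ is $T^t=JT^*J$, where $J$ is a conjugation on $\clh$. Its unitary equivalence class does not depend on $J$. An operator is \emph{irreducible} if it has no nontrivial reducing subspace. A compact operator on $\clh\ne\{0\}$ is \emph{complete} if the root vectors of its nonzero eigenvalues span a dense subspace. The \emph{Volterra operator} on $L^2(0,1)$ is
\[
(Vf)(x)=\int_0^xf(t)\,dt .
\]
\end{setup}

Since $p(T^t)=p(T)^t$, an operator and its transpose are always polynomially isometric. For the Volterra operator this causes no ambiguity, because $V^t$ is unitarily equivalent to $V$. One is led to the following question.

\begin{question}\label{question}
\begin{enumerate}
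\item (Arveson) If an irreducible compact operator is polynomially isometric to $V$, is it unitarily equivalent to $V$?
\item For which irreducible compact operators, and in particular for which matrices, do the polynomial norms determine the operator up to unitary equivalence and transposition?
\end{enumerate}
\end{question}

Part (1) goes back to \cite{A69}. Farenick, Gerasimova and Shvai \cite{FGS} record it as open and prove its analogue for upper triangular Toeplitz matrices with nonzero first superdiagonal. They also show that a unicellular matrix is determined if one knows the polynomial norms of \emph{all} leading principal submatrices of its triangular form. Related results for contractions of class $C_0$ are due to Clou\^atre \cite{C}. We know of no earlier answer to part (1).

For matrices, Viswanath and Trefethen \cite{VT} asked what two polynomially isometric matrices have in common. Small sizes are treated in \cite{BCS}. Resolvent norms alone do not determine polynomial norms in general \cite{GT}. Fortier Bourque and Ransford \cite{FR} showed that all the singular values of $A-zI$, $z\in\C$, determine a generic matrix $A$ up to finitely many unitary equivalence classes.

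Our approach to part (2) starts from a notion that Barik, Jain and Panja \cite{BJP} introduced to split doubly commuting invariant subspaces into tensor products. We need it only on finite-dimensional invariant subspaces.

\begin{definition}\label{def:adm}
An operator $T\in\clb(\clh)$ is \emph{admissible} \cite{BJP} if the space of hereditary polynomials $\operatorname{span}\{T^{*p}T^q:p,q\ge0\}$ is ultraweakly dense in $\clb(\clh)$. We call $T$ \emph{locally admissible} if its restriction to every nonzero finite-dimensional invariant subspace is admissible.
\end{definition}

Every admissible operator is locally admissible, and for matrices the two notions agree. Our first main theorem concerns Question \ref{question}(2).

\begin{theorem}\label{mainthm}
Let $T$ be a locally admissible compact operator such that $T$ and $T^*$ are complete. Let $S$ be a compact operator whose nonzero eigenvalues have geometric multiplicity one. If $S$ and $T$ are polynomially isometric, then $T$ or $T^t$ is unitarily equivalent to a direct summand of $S$. In particular, if $S$ is irreducible, then $S\cong T$ or $S\cong T^t$.
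\end{theorem}

The Volterra operator is admissible \cite[Section 6]{BJP}, but it has no eigenvectors. Our second main theorem treats it separately and answers Question \ref{question}(1) under a weaker hypothesis.

\begin{theorem}\label{volterra}
Let $S$ be an operator with $\sigma(S)=\{0\}$ and
\[
\|(zI-S)^{-1}\|=\|(zI-V)^{-1}\|\qquad(z\ne0).
\]
This holds, in particular, if $S$ is polynomially isometric to $V$.
\begin{enumerate}
\item If $S$ is compact, then $V$ is unitarily equivalent to a direct summand of $S$. If $S$ is also irreducible, then $S\cong V$.
\item Whether or not $S$ is compact, $\|P(S)\|=\|P(V)\|$ for every polynomial $P$ with matrix coefficients.
\end{enumerate}
\end{theorem}

Both proofs recover from the norms the values of the hereditary polynomials at one cyclic vector. In Theorem \ref{mainthm} these values come from factoring a determinant. Admissibility enters twice, through two consequences observed in \cite{BJP}: restrictions to invariant subspaces are irreducible, and eigenvectors are cyclic for the adjoint. The factorization is modelled on the use of Rayleigh differences in the principal minor problem \cite{AV}.

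In Theorem \ref{volterra} we realize $S$ on an invariant subspace of $V\otimes I$ and split off a tensor factor, in the spirit of \cite{BJP}. The known invariant subspace lattice of $V$ takes the place of the density argument. The realization is the translation representation of Lax and Phillips \cite{LP}. Haagerup and de la Harpe \cite{HH} used an extremal vector in the same way to split off a Jordan block.

The applications are as follows.

\smallskip
\noindent\textbf{Generic and unicellular matrices:} Every admissible $n\times n$ matrix is determined among $n\times n$ matrices, up to unitary equivalence and transposition, by its polynomial norms (Theorem \ref{matrices}). This covers all matrices outside a proper real algebraic subset. It also covers all unicellular matrices, with no information on submatrices.

\smallskip
\noindent\textbf{Matrices with distinct eigenvalues:} For these matrices irreducibility suffices (Theorem \ref{distinct}). Here we combine our determinant with a theorem of Loewy \cite{L}. For general matrices irreducibility does not suffice (Example \ref{nine}).

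\smallskip
\noindent\textbf{Coordinate Volterra operators:} Polynomial norms determine the tuple of coordinate Volterra operators on $L^2((0,1)^n)$ for every $n$ (Theorem \ref{tuple}).

\smallskip
We write $\cong$ for unitary equivalence and $\|\cdot\|_{\mathrm{HS}}$ for the Hilbert--Schmidt norm. The operator $x\otimes y$ sends $h$ to $\la h,y\ra x$. Eigenvectors are nonzero. For a matrix $M$, the submatrix with rows in $X$ and columns in $Y$ is $M[X,Y]$.

\section{Properties of locally admissible operators and examples}

This section gives a test for local admissibility and the consequences of it that we use. It also reduces polynomial isometry to finite rank operators.

\subsection{Local admissibility and eigenvectors}

\begin{proposition}\label{test}
An operator $T$ is locally admissible if and only if no two eigenvectors of $T$ are orthogonal. Every admissible operator is locally admissible.
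\end{proposition}

\begin{proof}
Suppose that $x$ and $y$ are orthogonal eigenvectors. Then
\[
\la T^{*p}T^qx,y\ra=\la T^qx,T^py\ra=0\qquad(p,q\ge0),
\]
so $T$ is not admissible. The same computation applies to the restriction of $T$ to $\operatorname{span}\{x,y\}$, so $T$ is not locally admissible.

Conversely, suppose that no two eigenvectors are orthogonal. Then all eigenspaces are one-dimensional. Let $C$ be the restriction of $T$ to a nonzero finite-dimensional invariant subspace. If $C$ is not admissible, the space
\[
\{X:\tr(XC^{*p}C^q)=0\text{ for all }p,q\ge0\}
\]
is nonzero. It is invariant under the commuting maps $X\mapsto CX$ and $X\mapsto XC^*$, so it contains a common eigenvector $X$ of these maps. The ranges of $X$ and $X^*$ lie in eigenspaces of $C$. Hence $X=x\otimes y$ for eigenvectors $x,y$ of $C$, and $\la x,y\ra=\tr X=0$. This is a contradiction.
\end{proof}

Parts (2) and (3) of the next result are finite-dimensional cases of observations in \cite[Section 2]{BJP}.

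\begin{corollary}\label{consequences}
Let $C$ be an admissible operator on a space of dimension $n<\infty$. Then:
\begin{enumerate}
\item The minimal polynomial of $C$ has degree $n$.
\item The restriction of $C$ to every nonzero invariant subspace is irreducible.
\item If $u$ is an eigenvector of $C$ and $\la a(C)x,u\ra=0$ for all $a\in\C[z]$, then $x=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The eigenspaces of $C$ are one-dimensional, which gives (1). Two nonzero orthogonal invariant subspaces would contain orthogonal eigenvectors, which gives (2). In (3) we have $\la C^{*p}C^qx,u\ra=\la C^qx,C^pu\ra=0$ for all $p,q$. By admissibility, $\la Xx,u\ra=0$ for every operator $X$, so $x=0$.
\end{proof}

\begin{example}\label{generic}
A matrix is \emph{unicellular} if it is similar to a single Jordan block. It has only one line of eigenvectors, so it is admissible. An $n\times n$ matrix $A$ is admissible exactly when the $n^2$ matrices $A^{*p}A^q$, $0\le p,q<n$, are linearly independent. Hence the matrices that are not admissible form a proper real algebraic subset.

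The $3\times3$ nilpotent weighted shifts with weights $(1,2)$ and $(2,1)$ are admissible, and each is unitarily equivalent to the transpose of the other. They are not unitarily equivalent, because $\|A^*u\|$ differs for the unit eigenvector $u$. Thus transposition cannot be left out of our statements.
\end{example}

\begin{example}
Let $\varphi(z)=\alpha z+\beta$, where $\alpha\beta\ne0$ and $|\alpha|+|\beta|<1$, and let $w$ be the fixed point of $\varphi$. The operator $Tf=f\circ\varphi$ on $H^2(\mathbb D)$ is compact. Its eigenvectors are the multiples of $(z-w)^k$, $k\ge0$, and the functionals $f\mapsto f^{(k)}(w)$ give eigenvectors of $T^*$. So $T$ and $T^*$ are complete. Moreover,
\[
\la(z-w)^k,(z-w)^l\ra=(-w)^k(-\bar w)^l\sum_{j\ge0}\binom kj\binom lj|w|^{-2j}\ne0 .
\]
Hence $T$ satisfies the hypotheses of Theorem \ref{mainthm}.
\end{example}

\subsection{Polynomial isometry and Riesz idempotents}

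\begin{lemma}\label{riesz}
Let $S$ and $T$ be polynomially isometric compact operators. Then $\sigma(S)=\sigma(T)$. If $\Lambda$ is a finite set of nonzero eigenvalues, and $E_\Lambda$ and $E'_\Lambda$ are the corresponding Riesz idempotents of $T$ and $S$, then
\[
\|a(T)E_\Lambda\|=\|a(S)E'_\Lambda\|\qquad(a\in\C[z]).
\]
In particular, $T|_{\ran E_\Lambda}$ and $S|_{\ran E'_\Lambda}$ have the same minimal polynomial.
\end{lemma}

\begin{proof}
By the spectral radius formula, every polynomial has the same maximum modulus on $\sigma(S)$ and on $\sigma(T)$. Countable compact sets are polynomially convex, so the spectra are equal. By Runge's theorem there are polynomials $q_k$ that converge uniformly to $1$ near $\Lambda$ and to $0$ near $\sigma(T)\setminus\Lambda$. Then $q_k(T)\to E_\Lambda$ and $q_k(S)\to E'_\Lambda$ in norm. Now pass to the limit in $\|(aq_k)(T)\|=\|(aq_k)(S)\|$.
\end{proof}

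\section{Proof of Theorem \ref{mainthm}}

The operator $a(T)E_\Lambda$ is naturally a map from $\ran E_\Lambda^*$ to $\ran E_\Lambda$, and these spaces differ in general. We therefore work with two inner products.

\begin{setup}\label{system}
Let $m$ be a monic polynomial of degree $n\ge1$, and put $\cla=\C[z]/(m)$. A \emph{system} over $\cla$ consists of an $n$-dimensional vector space $Z$, an operator $C$ on $Z$ with minimal polynomial $m$, and two inner products $\la\cdot,\cdot\ra_1$ and $\la\cdot,\cdot\ra_2$ on $Z$. We write $Z_1$ and $Z_2$ for the two Hilbert spaces. For $a\in\cla$, let $M_a:Z_1\to Z_2$ be the map $a(C)$. Put
\[
D_Z(a,b)=\det(I-M_b^*M_a)\qquad(a,b\in\cla).
\]
We regard $D_Z$ as a polynomial on $\C^{2n}$, whose variables are the coordinates of $a$ and the conjugates of the coordinates of $b$. It has degree $2n$ and constant term $1$.
\end{setup}

As an $\cla$-module, $Z$ is isomorphic to $\cla$. The ideals of $\cla$ correspond to the monic divisors of $m$, so there are finitely many. If $\mathcal I$ is an ideal of codimension $k$, then $\mathcal IZ$ has dimension $n-k$, and $Z[\mathcal I]=\{x:\mathcal Ix=0\}$ has dimension $k$. If $\lambda$ is a root of $m$ and $e=m/(z-\lambda)$, then $M_e$ has rank one. Its range is the eigenspace of $C$ for $\lambda$, and its kernel is $(C-\lambda)Z$.

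\begin{lemma}\label{irreducible}
If $C$ is an irreducible operator on $Z_2$, then $D_Z$ is an irreducible polynomial.
\end{lemma}

\begin{proof}
We have $D_Z(a,b)=0$ if and only if there are nonzero $x,y\in Z$ with
\begin{equation}\label{kernel}
M_ax=y,\qquad M_b^*y=x .
\end{equation}
Divide the solutions $(a,b,[x:y])$ of \eqref{kernel} into finitely many strata according to the ideals
\[
\mathcal I=\{c:M_cx=0\},\qquad \mathcal J=\{c:M_c^*y=0\}.
\]
Fix a nonempty stratum, and let $k$ and $l$ be the codimensions of $\mathcal I$ and $\mathcal J$.

By \eqref{kernel}, both $x$ and $y$ lie in $Z[\mathcal I]$. The vector $y$ is orthogonal to $\mathcal JZ$ in $Z_2$. For $w\in\mathcal JZ$ we have $\la w,x\ra_1=\la M_bw,y\ra_2=0$, so $x$ is orthogonal to $\mathcal JZ$ in $Z_1$. Therefore
\[
x\in Z[\mathcal I]\cap(\mathcal JZ)^{\perp_1},\qquad y\in Z[\mathcal I]\cap(\mathcal JZ)^{\perp_2}.
\]
The dimensions $d_1,d_2$ of these two spaces are at most $\min\{k,l\}$. Given $x$ and $y$, the element $a$ is determined modulo $\mathcal I$, and $b$ is determined modulo $\mathcal J$. So the stratum has dimension at most
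\[
(d_1+d_2-1)+(n-k)+(n-l).
\]
This is at most $2n-2$ unless $d_1=d_2=k=l$. In that case $Z[\mathcal I]=(\mathcal JZ)^{\perp_2}$ is a nonzero reducing subspace for $C$ on $Z_2$. It is then all of $Z$, and $\mathcal I=\mathcal J=0$.

The condition $\mathcal I=\mathcal J=0$ defines a Zariski open set of points $[x:y]$ in the projective space of $Z\oplus Z$. On this set the linear equations \eqref{kernel} have a unique solution $(a,b)$, which depends rationally on $[x:y]$. Hence this stratum is irreducible.

Every component of $\{D_Z=0\}$ has dimension $2n-1$, so only this last stratum can give a component. Thus $D_Z$ is a constant multiple of a power of an irreducible polynomial. The exponent is $1$, because $D_Z(se,e)=1-s\|M_e\|^2$ has degree one in $s$.
\end{proof}

From now on $Z'$ is a second system over $\cla$, and its data carry primes.

\begin{lemma}\label{equal}
Suppose that $C$ is irreducible on $Z_2$ and that $\|M_a\|=\|M'_a\|$ for all $a\in\cla$. Then $D_Z=D_{Z'}$. In particular, $\|M_a\|_{\mathrm{HS}}=\|M_a'\|_{\mathrm{HS}}$ for all $a$.
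\end{lemma}

\begin{proof}
For invertible $a,b\in\cla$, the polynomials $t\mapsto D_Z(ta,b)$ and $t\mapsto D_{Z'}(ta,b)$ have degree $n$ and do not vanish at $0$. Their resultant is a polynomial in $(a,\bar b)$. It vanishes when $b=a$, since $t=\|M_a\|^{-2}$ is then a common root. Hence it vanishes identically.

So for all invertible $a,b$ there is $t\neq0$ such that $(ta,b)$ lies in the set $\{D_Z=D_{Z'}=0\}$. This set therefore has dimension at least $2n-1$. By Lemma \ref{irreducible}, $D_Z$ divides $D_{Z'}$. The two polynomials have the same degree and the same constant term, so they are equal. The last assertion follows by comparing the terms of degree two, which are $-\tr(M_b^*M_a)$ and $-\tr(M_b'^*M_a')$.
\end{proof}

Fix a root $\lambda$ of $m$. Let $u$ be a unit vector of $Z_2$ with $Cu=\lambda u$. Let $v$ be a unit vector of $Z_1$ orthogonal in $Z_1$ to $N=(C-\lambda)Z$. Define $u'$ and $v'$ in the same way. The next result is the heart of the proof.

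\begin{proposition}\label{dichotomy}
Suppose that $C$ is admissible on $Z_2$ and that $\|M_a\|=\|M'_a\|$ for all $a\in\cla$. Then at least one of the following holds:
\begin{enumerate}
\item $\|M_a^*u\|_1=\|M_a'^*u'\|_1$ for all $a\in\cla$;
\item $\|M_a^*u\|_1=\|M_a'v'\|_2$ for all $a\in\cla$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{consequences}(2) and Lemma \ref{equal}, $D_Z=D_{Z'}=:D$. Consider the rational functions
\[
F(a,b)=\la(I-M_b^*M_a)^{-1}v,v\ra_1,\qquad G(a,b)=\la(I-M_aM_b^*)^{-1}u,u\ra_2,
\]
and define $F'$ and $G'$ in the same way.

We first show that $FG=F'G'$. Let $e$ be the positive multiple of $m/(z-\lambda)$ with $\|M_e\|=\|M_e'\|=1$. After adjusting phases, $M_e=u\otimes v$ and $M'_e=u'\otimes v'$. On $Z_2\oplus Z_1$ put
\[
L=\begin{pmatrix}I&-M_a\\-M_b^*&I\end{pmatrix},\qquad \hat u=u\oplus0,\qquad \hat v=0\oplus v .
\]
Then $\det L=D(a,b)$. When this is nonzero,
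\[
\la L^{-1}\hat v,\hat v\ra=F(a,b),\qquad \la L^{-1}\hat u,\hat u\ra=G(a,b).
\]
Replacing $(a,b)$ by $(a+se,b+\bar te)$ subtracts $s\,\hat u\otimes\hat v+t\,\hat v\otimes\hat u$ from $L$. The formula for the determinant of a rank two perturbation gives
\[
\frac{D(a+se,b+\bar te)}{D(a,b)}
=\big(1-s\la L^{-1}\hat u,\hat v\ra\big)\big(1-t\la L^{-1}\hat v,\hat u\ra\big)-st\,FG .
\]
Thus $FG$ is the product of the coefficients of $s$ and $t$, minus the coefficient of $st$. It depends only on $D$, so $FG=F'G'$.

Next we separate the two factors. By Cramer's rule,
\[
f=DF,\qquad g=DG,\qquad f'=DF',\qquad g'=DG'
\]
are polynomials of degree at most $2n-2$ with constant term $1$, and $fg=f'g'$. If $n=1$, they all equal $1$. Let $n\ge2$. The polynomial $f$ is the determinant of the compression of $I-M_b^*M_a$ to $N$. Since $N$ is invariant under $C$, it is a system over $\C[z]/(m/(z-\lambda))$ with the restricted inner products, and
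\[
f(a,b)=D_N(a,b).
\]
By Corollary \ref{consequences}(2), $C|_N$ is irreducible for the second inner product. By Lemma \ref{irreducible}, $f$ is an irreducible polynomial of degree $2n-2$. It therefore divides $f'$ or $g'$, and so it equals one of them.

For every $n$, then, $G=G'$ or $G=F'$. The terms of degree two in the Taylor series of $G$, $G'$ and $F'$ at the origin are
\[
\la M_b^*u,M_a^*u\ra_1,\qquad \la M_b'^*u',M_a'^*u'\ra_1,\qquad \la M_a'v',M_b'v'\ra_2 .
\]
Setting $b=a$ gives (1) or (2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm}}]
Let $T$ act on $\clh$ and $S$ on $\clk$. Fix a nonzero eigenvalue $\lambda$ of $T$. By Lemma \ref{riesz} it is an eigenvalue of $S$. Choose unit vectors $u,u',w'$ with
\[
Tu=\lambda u,\qquad Su'=\lambda u',\qquad S^*w'=\bar\lambda w'.
\]
They are unique up to phase. Below, $\Lambda$ runs over the finite sets of nonzero eigenvalues that contain $\lambda$.

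Let $m$ be the common minimal polynomial of $T|_{\ran E_\Lambda}$ and $S|_{\ran E'_\Lambda}$. Both restrictions have one-dimensional eigenspaces, so both spaces have dimension $\deg m$. Let $Q$ be the orthogonal projection onto $\ran E_\Lambda^*=(\ker E_\Lambda)^\perp$. Define a system by
\[
Z=\ran E_\Lambda,\quad C=T|_Z,\quad \la x,y\ra_1=\la Qx,Qy\ra,\quad \la x,y\ra_2=\la x,y\ra .
\]
The map $Q:Z_1\to\ran E^*_\Lambda$ is unitary, with inverse $E_\Lambda$. It identifies $M_a$ with the restriction of $a(T)E_\Lambda$ to $(\ker E_\Lambda)^\perp$. Define $Z'$ from $S$ in the same way. The corresponding unitary takes $v'$ to a unimodular multiple of $w'$.

By Lemma \ref{riesz} and local admissibility, Lemma \ref{equal} and Proposition \ref{dichotomy} apply. They give
\begin{equation}\label{hs}
\|E_\Lambda\|_{\mathrm{HS}}=\|E'_\Lambda\|_{\mathrm{HS}}
\end{equation}
and at least one of the identities
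\begin{align}
\|(a(T)E_\Lambda)^*u\|&=\|(a(S)E'_\Lambda)^*u'\|\qquad(a\in\C[z]),\label{first}\\
\|(a(T)E_\Lambda)^*u\|&=\|a(S)E'_\Lambda w'\|\qquad(a\in\C[z]).\label{second}
\end{align}
If $\Lambda_0\subseteq\Lambda$, there is a single polynomial $q$ with $E_{\Lambda_0}=q(T)E_\Lambda$ and $E'_{\Lambda_0}=q(S)E'_\Lambda$. So each of the two identities passes from $\Lambda$ to $\Lambda_0$. If each failed for some set, both would fail for the union. Hence one of them holds for all $\Lambda$.

The vector $Jw'$ is an eigenvector of $S^t=JS^*J$ for $\lambda$, and \eqref{second} for $S$ is \eqref{first} for $S^t$. Replacing $S$ by $S^t$ if necessary, we may assume \eqref{first} for all $\Lambda$. We must show that $T$ is then a direct summand of $S$.

By Corollary \ref{consequences}(3), the vectors $(a(T)E_\Lambda)^*u$ fill $\ran E^*_\Lambda$. Since $T^*$ is complete, the union of these spaces is dense in $\clh$. By \eqref{first}, the formula
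\[
U(a(T)E_\Lambda)^*u=(a(S)E'_\Lambda)^*u'
\]
defines an isometry $U:\clh\to\clk$; the polynomials $q$ above show that the definitions for different $\Lambda$ agree. By construction,
\[
UT^*=S^*U,\qquad UE_\Lambda^*=E_\Lambda'^*U .
\]

It remains to see that $U\clh$ is invariant under $S$. By \eqref{hs},
\[
\|E_\Lambda'^*U\|_{\mathrm{HS}}=\|UE^*_\Lambda\|_{\mathrm{HS}}=\|E_\Lambda'^*\|_{\mathrm{HS}}.
\]
So $E_\Lambda'^*$ vanishes on $(U\clh)^\perp$, and $E'_\Lambda=UU^*E'_\Lambda=UE_\Lambda U^*$. Since $T$ is complete, $U\clh$ is the closed span of the spaces $U\ran E_\Lambda=\ran E'_\Lambda$, which are invariant under $S$. Thus $U\clh$ reduces $S$, and $S|_{U\clh}\cong T$.
\end{proof}

The theorem becomes false if one assumes only that both operators are irreducible matrices of the same size.

\begin{example}\label{nine}
For positive definite $3\times3$ matrices $P$ and $Q$, put
\[
T(P,Q)=\begin{pmatrix}0&P^{1/2}&0\\0&0&Q^{1/2}\\0&0&0\end{pmatrix}.
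\]
We claim that $T(P,Q)$ and $T(\bar P,\bar Q)$ are polynomially isometric, where the bar denotes entrywise conjugation.

Let $p(z)=c_0+c_1z+c_2z^2+\cdots$ and $\kappa=1-|c_0|^2$. The inequality $\|p(T(P,Q))\|<1$ forces $\kappa>0$. Write a vector of $\C^9$ as $(P^{1/2}y_1,y_2,Q^{-1/2}y_3)$ and minimize over $y_1$. For $\kappa>0$, the inequality becomes the positive definiteness of the form
\[
\|y_2\|^2-\|c_0y_2+c_1y_3\|^2+\kappa\la Q^{-1}y_3,y_3\ra-\kappa^{-1}\|P^{1/2}(c_1y_2+c_2y_3)\|^2 .
\]
By Schur complements, this holds exactly when $r_1(P)>0$ and $\kappa Q^{-1}>r_2(P)$, where
\[
r_1(t)=\kappa-\frac{|c_1|^2t}{\kappa},\qquad
r_2(t)=|c_1|^2+\frac{|c_2|^2t}{\kappa}+\frac{|\bar c_0c_1+\kappa^{-1}\bar c_1c_2t|^2}{r_1(t)} .
\]
These functions are real, so the conditions are the same for $(P,Q)$ and $(\bar P,\bar Q)$. Scaling $p$ proves the claim.

An operator that intertwines two matrices of this form, and also their adjoints, respects their kernels and the kernels of their squares. So does its adjoint. It is therefore block diagonal. Its middle block intertwines the two pairs $(P,Q)$ and determines the other blocks. Hence $T(P,Q)$ is irreducible if the pair $(P,Q)$ is, and $T(P,Q)$ determines the pair up to simultaneous unitary equivalence. Reversing the order of the blocks gives $T(P,Q)^t\cong T(\bar Q,\bar P)$. Now take
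\[
P=\begin{pmatrix}1&0&0\\0&2&0\\0&0&3\end{pmatrix},\qquad
Q=\begin{pmatrix}4&1&i\\1&4&1\\-i&1&4\end{pmatrix}.
\]
Then $A=T(P,Q)$ and $B=T(\bar P,\bar Q)$ are irreducible and polynomially isometric. We have $B\not\cong A$, because $Q_{12}Q_{23}Q_{31}=-i$ is invariant under diagonal unitaries and is not real. We have $B\not\cong A^t$, because $\tr P\ne\tr Q$.
\end{example}

\section{Applications to matrices}

For matrices of the same size, the completeness and multiplicity assumptions in Theorem \ref{mainthm} can be dropped.

\subsection{Generic and unicellular matrices}

\begin{theorem}\label{matrices}
Let $A$ and $B$ be $n\times n$ matrices, and suppose that $A$ or $A^*$ is admissible. Then $A$ and $B$ are polynomially isometric if and only if $B\cong A$ or $B\cong A^t$.
\end{theorem}

\begin{proof}
Only the direct implication needs proof. Passing to adjoints, we may assume that $A$ is admissible. Adding the same scalar to $A$ and $B$, we may assume that $A$ is invertible, so that $A$ and $A^*$ are complete. The matrices have the same minimal polynomial, which has degree $n$ by Corollary \ref{consequences}(1). So the eigenspaces of $B$ are one-dimensional, and Theorem \ref{mainthm} applies.
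\end{proof}

Example \ref{generic} now gives the following.

\begin{corollary}
The conclusion of Theorem \ref{matrices} holds for every unicellular matrix $A$, and for every $A$ outside a proper real algebraic subset of the $n\times n$ matrices.
\end{corollary}

Thus the submatrix norms used in \cite{FGS} serve only to distinguish $A$ from $A^t$.

\subsection{Irreducible matrices with distinct eigenvalues}

We use the following result.

\begin{theorem}[Loewy \cite{L}]\label{loewy}
Let $M$ and $M'$ be $r\times r$ matrices, $r\ge4$, with equal corresponding principal minors. Suppose that, for every partition of $\{1,\dots,r\}$ into nonempty sets $X$ and $Y$:
\begin{enumerate}
\item $M[X,Y]\ne0$;
\item if $|X|,|Y|\ge2$, then $M[X,Y]$ or $M[Y,X]$ has rank at least two.
\end{enumerate}
Then $M'=\Delta M\Delta^{-1}$ or $M'=\Delta M^t\Delta^{-1}$ for an invertible diagonal matrix $\Delta$.
\end{theorem}

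\begin{theorem}\label{distinct}
Let $A$ be an irreducible $n\times n$ matrix with $n$ distinct eigenvalues. If an $n\times n$ matrix $B$ is polynomially isometric to $A$, then $B\cong A$ or $B\cong A^t$.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Let $u_1,\dots,u_n$ be eigenvectors of $A$ for the eigenvalues $\lambda_1,\dots,\lambda_n$, and let $v_1,\dots,v_n$ be the biorthogonal basis. Put
\[
G=(\la u_j,u_i\ra)_{i,j},\qquad\text{so that}\qquad G^{-1}=(\la v_j,v_i\ra)_{i,j},
\]
and let
\[
M=\begin{pmatrix}0&G^{-1}\\G&0\end{pmatrix}.
\]
The matrix $B$ has the same minimal polynomial as $A$. Define $G'$ and $M'$ from its eigenvectors $u_i'$. For polynomials $a$ and $b$,
\[
\det(I-b(A)^*a(A))=\det\Big(I-M\diag\big((a(\lambda_i))_i,(\overline{b(\lambda_i)})_i\big)\Big).
\]
Apply Lemma \ref{equal} with both inner products equal to the given one. It follows that $M$ and $M'$ have the same principal minors.

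We check Loewy's conditions. For $I\subseteq\{1,\dots,n\}$, let $\mathcal U_I$ and $\mathcal V_I$ be the spans of $\{u_i\}_{i\in I}$ and $\{v_i\}_{i\in I}$. They are invariant under $A$ and $A^*$ respectively, and $\mathcal U_I^\perp=\mathcal V_{I^c}$. Let $X$ consist of indices $I$ from the first block and $J$ from the second, and let $Y$ be its complement. Then $\rank M[X,Y]$ is the sum of
\[
\rank G^{-1}[I,J^c]=|I|-\dim(\mathcal V_I\cap\mathcal U_J),\qquad
\rank G[J,I^c]=|J|-\dim(\mathcal V_I\cap\mathcal U_J).
\]
Interchanging $I$ and $J$ gives $\rank M[Y,X]$. If $M[X,Y]=0$, then $\mathcal V_I=\mathcal U_J$ reduces $A$, so $X$ or $Y$ is empty. This proves (1).

Suppose that $|X|,|Y|\ge2$ and that both ranks equal one. By symmetry we may assume $|I|=|J|+1$. With $K=I^c$, the rank formulas give $G[J,K]=0$ and $G^{-1}[J,K]=0$. The diagonal of $G$ is positive, so $J$ and $K$ are disjoint. They are nonempty and omit exactly one index $i$. Hence
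\[
0=(GG^{-1})[J,K]=G[J,\{i\}]\;G^{-1}[\{i\},K].
\]
If the column on the right vanishes, then $\mathcal U_J$ reduces $A$. If the row vanishes, then $\mathcal V_K$ reduces $A$. This contradiction proves (2).

Replacing $A$ by $A^t$ replaces $G$ by $(G^{-1})^t$ and $M$ by $M^t$. By Theorem \ref{loewy} we may therefore assume that $G'=\Delta_2G\Delta_1^{-1}$, with $\Delta_1$ and $\Delta_2$ diagonal and invertible. Put $\Theta=\Delta_1^*\Delta_2$. The matrix $\Theta G=\Delta_1^*G'\Delta_1$ is positive definite. So $\Theta$ has positive diagonal entries and commutes with $G$. Since $A$ is irreducible, $G[I,I^c]\ne0$ for every nontrivial $I$, and so $\Theta$ is a scalar.

Thus $G'=\Delta^*G\Delta$ for an invertible diagonal matrix $\Delta$. The map $u_i'\mapsto\Delta_{ii}u_i$ is a unitary that intertwines $B$ and $A$.
\end{proof}

\section{Proof of Theorem \ref{volterra} and applications to coordinate Volterra operators}

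\subsection{The Volterra operator}

We consider operators $S\in\clb(\clk)$ such that
\begin{equation}\label{resolvent}
\sigma(S)=\{0\},\qquad \|(I+zS)^{-1}\|\le\|(I+zV)^{-1}\|\quad(z\in\C).
\end{equation}
The hypothesis of Theorem \ref{volterra} is \eqref{resolvent} with equality. It holds when $S$ is polynomially isometric to $V$: in that case $S$ is quasinilpotent, and the resolvents are the norm limits of the partial sums of their Neumann series.

Recall that $V+V^*\ge0$ and that
\begin{equation}\label{formula}
((I+zV)^{-1}h)(x)=h(x)-z\int_0^xe^{-z(x-t)}h(t)\,dt .
\end{equation}

\begin{lemma}\label{extension}
If $S$ satisfies \eqref{resolvent}, then $\clk_0=(\ker S)^\perp$ reduces $S$, and there is an isometry $W:\clk_0\to L^2(0,1)\otimes\clk_0$ with
\[
WSx=(V\otimes I)Wx\qquad(x\in\clk_0).
\]
\end{lemma}

\begin{proof}
For $s>0$ we have $\|(I+sS)^{-1}\|\le\|(I+sV)^{-1}\|\le1$. Letting $s\to0$ in $\|(I+sS)x\|^2\ge\|x\|^2$ gives $S+S^*\ge0$. Hence $\ker S=\ker S^*$. So $\clk_0$ reduces $S$, and $S_0=S|_{\clk_0}$ is injective with dense range.

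The operator $-S_0^{-1}$ is densely defined and dissipative, and $I+S_0^{-1}$ is onto. By the Lumer--Phillips theorem, $-S_0^{-1}$ generates a strongly continuous contraction semigroup $(\Gamma_t)_{t\ge0}$. It commutes with $S_0$, and
\[
\int_0^\infty e^{-zt}\la\Gamma_tx,y\ra\,dt=\la S_0(I+zS_0)^{-1}x,y\ra\qquad(\operatorname{Re}z>0).
\]
By \eqref{resolvent} and \eqref{formula}, the right side is an entire function of size $O((1+|z|)e^{|z|})$. Apply the Paley--Wiener theorem to the square-integrable function $e^{-t}\la\Gamma_tx,y\ra$ on $(0,\infty)$. It shows that $\Gamma_t=0$ for $t\ge1$.

Put $R=(S_0+S_0^*)^{1/2}$. For $x=S_0y$ define
\[
(Wx)(t)=R\,\Gamma_{1-t}\,y\qquad(0<t<1).
\]
Since $\frac{d}{dt}\Gamma_tx=-\Gamma_ty$, we have
\[
-\frac{d}{dt}\|\Gamma_tx\|^2=2\operatorname{Re}\la\Gamma_ty,S_0\Gamma_ty\ra=\|R\Gamma_ty\|^2 .
\]
Integrating over $(0,1)$ gives $\|Wx\|=\|x\|$, so $W$ extends to an isometry on $\clk_0$. Finally,
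\[
(WS_0x)(t)=R\,\Gamma_{1-t}\,x=\int_{1-t}^1R\,\Gamma_r\,y\,dr=\int_0^t(Wx)(s)\,ds .
\qedhere
\]
\end{proof}

In the next two lemmas, $f$ is one of the two functions $z$ and $(1-z)^{-1}$.

\begin{lemma}\label{perron}
We have $\|f(V)\|>f(0)$, and $\|f(V)\|^2$ is an isolated simple eigenvalue of $f(V)^*f(V)$. A corresponding unit eigenvector $\xi$ is cyclic for $V$.
\end{lemma}

\begin{proof}
In both cases $f(V)^*f(V)-f(0)^2I$ is an integral operator whose kernel is bounded, symmetric and almost everywhere positive. For $f(z)=z$ the kernel is $1-\max\{x,t\}$. For $f(z)=(1-z)^{-1}$ it is at least $e^{|x-t|}$, by \eqref{formula}. By Jentzsch's theorem, the norm of such an operator is a simple eigenvalue with an almost everywhere positive eigenfunction.

The closed invariant subspaces of $V$ are the spaces $L^2(a,1)$, $0\le a\le1$ (see \cite{S}). Hence this eigenfunction is cyclic.
\end{proof}

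\begin{lemma}\label{split}
Let $S$ satisfy \eqref{resolvent}. Then $\|f(S)\|\le\|f(V)\|$. Put
\[
\cle=\{x:\|f(S)x\|=\|f(V)\|\,\|x\|\}=\ker\big(\|f(V)\|^2I-f(S)^*f(S)\big).
\]
For every closed subspace $\cle_0\subseteq\cle$, the map
\[
p(V)\xi\otimes x\longmapsto p(S)x\qquad(p\in\C[z],\ x\in\cle_0)
\]
extends to a unitary from $L^2(0,1)\otimes\cle_0$ onto a reducing subspace of $S$. It intertwines $V\otimes I$ with $S$.
\end{lemma}

\begin{proof}
On $\ker S$ the operator $f(S)$ is the scalar $f(0)<\|f(V)\|$. Together with Lemma \ref{extension}, this gives the inequality and the inclusion $\cle\subseteq\clk_0$.

For $x\in\cle$, the operator $f(V)\otimes I$ attains its norm at $Wx$. By Lemma \ref{perron}, $Wx=\xi\otimes jx$ for a linear isometry $j:\cle\to\clk_0$. Then
\[
Wp(S)x=p(V)\xi\otimes jx .
\]
Since $\xi$ is cyclic, $W$ maps the closed span of the vectors $p(S)x$, $x\in\cle_0$, onto $L^2(0,1)\otimes j\cle_0$. This space reduces $V\otimes I$. It therefore reduces the restriction of $V\otimes I$ to $\ran W$, which $W$ identifies with $S|_{\clk_0}$.
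\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{volterra}}]
Take $f(z)=(1-z)^{-1}$. By hypothesis, $\|f(S)\|=\|f(V)\|>1$.

(1) If $S$ is compact, so is $f(S)^*f(S)-I$. Hence $\|f(S)\|^2$ is an eigenvalue of $f(S)^*f(S)$, and $\cle\ne\{0\}$. Apply Lemma \ref{split} to a one-dimensional subspace of $\cle$.

(2) Let $P$ have $r\times r$ matrix coefficients. Since $V$ is compact, $\|P(0)\|\le\|P(V)\|$. So Lemma \ref{extension} gives $\|P(S)\|\le\|P(V)\|$.

For the reverse inequality, choose unit vectors $x_k\in\clk_0$ with $\|f(S)x_k\|\to\|f(V)\|$. The eigenvalue in Lemma \ref{perron} is isolated and simple. Hence there are $y_k\in\clk_0$ with $\|y_k\|\to1$ and $\|Wx_k-\xi\otimes y_k\|\to0$. For scalar polynomials $q_1,\dots,q_r$, let $k\to\infty$ in
\[
\big\|P(S)\,(q_j(S)x_k)_{j=1}^r\big\|\le\|P(S)\|\,\big\|(q_j(S)x_k)_{j=1}^r\big\| .
\]
We obtain
\[
\big\|P(V)\,(q_j(V)\xi)_{j=1}^r\big\|\le\|P(S)\|\,\big\|(q_j(V)\xi)_{j=1}^r\big\| .
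\]
Since $\xi$ is cyclic, $\|P(V)\|\le\|P(S)\|$.
\end{proof}

\subsection{Coordinate Volterra operators}

Identify $L^2((0,1)^n)$ with the tensor product of $n$ copies of $L^2(0,1)$, and let $V_i$ act as $V$ in the $i$-th factor. In the next result the operators $S_i$ are only assumed to commute. No double commutativity or joint dilation is required.

\begin{theorem}\label{tuple}
Let $S_1,\dots,S_n$ be commuting operators whose product is compact. Suppose that
\[
\|p(S_1,\dots,S_n)\|=\|p(V_1,\dots,V_n)\|\qquad(p\in\C[z_1,\dots,z_n]).
\]
Then $(V_1,\dots,V_n)$ is unitarily equivalent to the restriction of $(S_1,\dots,S_n)$ to a joint reducing subspace.
\end{theorem}

\begin{proof}
Each $S_i$ is polynomially isometric to $V$. Take $f(z)=z$, and let $\cle_i$ be the space of Lemma \ref{split} for $S_i$. Write $S_J=\prod_{j\in J}S_j$. The compact operator $S_1\cdots S_n$ attains its norm $\|V\|^n$ at a unit vector $x$. Since $\|S_i\|=\|V\|$, it follows that $\|S_Jx\|=\|V\|^{|J|}$ for all $J$.

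We claim that, for disjoint sets $I,J\subseteq\{1,\dots,n\}$ and polynomials $p_i$,
\begin{equation}\label{product}
\Big\|S_J\prod_{i\in I}p_i(S_i)x\Big\|=\|V\|^{|J|}\prod_{i\in I}\|p_i(V)\xi\| .
\end{equation}
This holds for $I=\emptyset$. Assume it for $I$ and all $J$. Let $k\notin I\cup J$, and let $y$ be the vector on the left of \eqref{product}. Comparing \eqref{product} for $J$ and for $J\cup\{k\}$ shows that $y\in\cle_k$. By Lemma \ref{split}, $\|p_k(S_k)y\|=\|p_k(V)\xi\|\,\|y\|$. This proves the claim for $I\cup\{k\}$.

Take $I=\{1,\dots,n\}$ in \eqref{product} and polarize in each $p_i$. Since $\xi$ is cyclic, the map
\[
p_1(V)\xi\otimes\cdots\otimes p_n(V)\xi\longmapsto p_1(S_1)\cdots p_n(S_n)x
\]
extends to an isometry $U$ on $L^2((0,1)^n)$ with $UV_i=S_iU$ for all $i$.

Fix $k$. As shown above, the vectors $\prod_{i\ne k}p_i(S_i)x$ lie in $\cle_k$. Let $\cle_0$ be their closed span. Then $\ran U$ is the closed span of the spaces $p(S_k)\cle_0$, which reduces $S_k$ by Lemma \ref{split}.
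\end{proof}

\section{Concluding remarks}

Theorem \ref{volterra} answers Question \ref{question}(1) completely. For Question \ref{question}(2), polynomial norms determine the following operators up to unitary equivalence and transposition:
\begin{itemize}
\item[(I)] admissible matrices, including generic and unicellular ones, among matrices of the same size;
\item[(II)] irreducible matrices with distinct eigenvalues, among matrices of the same size;
\item[(III)] locally admissible compact operators $T$ with $T$ and $T^*$ complete, among irreducible compact operators whose nonzero eigenvalues are geometrically simple;
\item[(IV)] the Volterra operator, among all irreducible compact operators.
\end{itemize}
By Example \ref{nine}, they do not determine every irreducible matrix.

This is not a complete classification. We do not know the answer for an irreducible matrix that has a cyclic vector and a repeated eigenvalue, when neither the matrix nor its adjoint is admissible. Also, the proof of Theorem \ref{mainthm} needs a rank one operator in the closed algebra generated by $T$, while the proof of Theorem \ref{volterra} uses special properties of $V$. A positive answer to the following question would give a common explanation of the two results for admissible operators.

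\begin{question}
Let $T$ be an admissible compact operator, and let $S$ be an irreducible compact operator that is polynomially isometric to $T$. Must $S$ be unitarily equivalent to $T$ or to $T^t$?
\end{question}

\end{document}
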